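# A parameter-free accelerated method that is optimal across generalized smoothness classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, the oracle complexity of minimizing convex functions that satisfy $\|\nabla^2f\|\le\ell(\|\nabla f\|)$. The result covers every convex or concave $\ell$ and every sum of powers. A single deterministic method attains all these complexities, up to one additive logarithm. It is given no smoothness information, distance bound or target accuracy, and it makes two oracle calls per iteration. For $(L_0,L_1)$-smooth functions it needs $O(1+\sqrt{L_0R^2/\varepsilon}+L_1R+|\log(R/r_0)|)$ calls, where $r_0$ is an arbitrary initial step length. The upper bounds follow from one guarantee, stated in terms of local curvature, that holds for every convex function with a minimizer.

## 1. Introduction

Let $f:\mathbb R^d\to\mathbb R$ be convex with a minimizer $x^*$. Put $F=f-f(x^*)$, and let $R>0$ satisfy $\|x_0-x^*\|\le R$. An oracle call returns a function value and a subgradient. We count calls until an *$\varepsilon$-solution*, a point with $F\le\varepsilon$, has been queried. The letter $C$ denotes absolute constants.

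Let $\ell:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing. A $C^2$ function is *$\ell$-smooth* if $\|\nabla^2f(x)\|\le\ell(\|\nabla f(x)\|)$ for all $x$ [10]. The case $\ell(t)=L_0+L_1t$ is $(L_0,L_1)$-smoothness [21].

Borodich and Kovalev [2] asked whether a method can combine Nesterov acceleration with true adaptation to local curvature. We answer a strong form of this question: one method, told nothing about the curvature, competes with the best method designed for each curvature law $\ell$. This also requires finding the optimal rate for each $\ell$.

### 1.1 Previous results

**$(L_0,L_1)$-smoothness, known parameters.** Following [17, 19], Rudomanov, Fomin, Gasnikov and Stonyakin [15, 16] proved that the complexity is $\Theta(1+\sqrt{L_0R^2/\varepsilon}+L_1R)$ when $4\varepsilon\le L_0R^2$. Their optimal method takes $L_0,L_1,R,\varepsilon$ as inputs.

**$(L_0,L_1)$-smoothness, unknown parameters.** Accelerated GRAAL [2] needs $\widetilde O(\sqrt{L_0R^2/\varepsilon}+(L_1R)^3)$ calls, provided its initial stepsize is at most $e^{-L_1R}/L_0$. The best bound I know is that of Tyurin, Pham, Khrulkov and Oseledets [18]. Its additive term is $1+L_1R$ times a logarithm involving $F(x_0)$, which is of order $(L_1R)^2$ in the worst case.

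Lobanov [11] accelerates the class $\|\nabla^2f\|\le H_0+H_1F$ with known parameters. He lists adaptation without loss of rate, for both classes, as an open direction.

**General $\ell$.** Tyurin [17] obtains $O(\sqrt{\ell(0)R^2/\varepsilon})$ plus an $\varepsilon$-independent term, using $\ell$ and a bound on $R$. To my knowledge, the full complexity was known only for affine $\ell$.

**Other universal methods.** Nesterov's universal method for Hölder classes [13] takes $\varepsilon$ as an input. For Lipschitz functions, the method of Carmon and Hinder [4] needs neither $\varepsilon$ nor $R$, but loses a multiplicative double-logarithmic factor.

### 1.2 New results

Fix $\varepsilon>0$. For a point $y$ and a nonzero $g\in\partial f(y)$, put $n=g/\|g\|$. Define the *margin* and the *local step length* by

$$v(y,g)=\langle n,y-x^*\rangle,\qquad \sigma(y,g)=\max\{s\ge0: f(y-sn)\le f(y)-s\|g\|/2\}.$$

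By convexity, the admissible $s$ form the interval $[0,\sigma]$, and

$$\sigma\|g\|/2\le F(y)\le v\|g\|.\tag{1}$$

With the conventions $\sup\emptyset=0$ and $1/0=\infty$, set

$$\kappa_\rho(t)=\sup\Big\{\frac1{\sigma(y,g)}:F(y)\ge t,\ v(y,g)\le\rho\Big\},\qquad T_f(\rho)=\rho\sum_{i\ge0}\kappa_\rho(2^i\varepsilon).$$

The function $T_f$ is nondecreasing. It measures the cost of plain gradient descent at points of margin at most $\rho$, since a step from such a point removes at least a fraction $\sigma/(2\rho)$ of the gap.

**Theorem 1.** *The algorithm of Section 2 has only two inputs, $x_0$ and an arbitrary $r_0>0$. For every convex $f$ with a minimizer and every $\varepsilon>0$, it finds an $\varepsilon$-solution within*

$$C\Big(1+\Big|\log_2\frac R{r_0}\Big|+\inf_{\rho>0}\Big\{\frac{R^2}{\rho^2}+T_f(\rho)\Big\}\Big)$$

*oracle calls.*

This bound trades the perceptron bound $R^2/\rho^2$ against the cost of gradient descent. The next theorem shows that the trade-off is optimal. Define

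$$q(t)=\int_0^t\frac{du}{\ell(u)},\qquad G(\rho)=\sup\{t:q(t)\le\rho\}\in(0,\infty],$$

$$T_\ell(\rho)=\rho\int_{\varepsilon/\rho}^{G(\rho)}\frac{\ell(t)}{t^2}\,dt,\qquad N_\ell(R,\varepsilon)=\inf_{\rho>0}\Big\{\frac{R^2}{\rho^2}+T_\ell(\rho)\Big\}.$$

Integrals over empty ranges are zero. Call $\ell$ *unimodal* if, for some $t_*\in(0,\infty]$, the function $\mu(t)=\ell(t)/t$ is nonincreasing up to $t_*$ and nondecreasing afterwards. This holds for:

- concave $\ell$, because $\mu$ is then nonincreasing;
- convex $\ell$, because the sublevel sets of $\mu$ are then intervals;
- sums of powers with nonnegative coefficients, because $\mu$ is then convex in $\ln t$.

**Theorem 2.** *Let $\ell$ be unimodal, and let $R,\varepsilon>0$.*

*(a) On every convex $\ell$-smooth $f$ with $\|x_0-x^*\|\le R$, the same algorithm finds an $\varepsilon$-solution within $C(1+|\log_2(R/r_0)|+N_\ell(R,\varepsilon))$ calls.*

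*(b) In every sufficiently large dimension, for every randomized algorithm, there is such an $f$ of class $C^\infty$ on which, with probability at least $0.99$, none of the first $\lfloor10^{-7}N_\ell(R,\varepsilon)\rfloor$ queries is an $\varepsilon$-solution. This holds even if the oracle returns all derivatives of $f$.*

Taking $r_0=R$ shows that **the minimax complexity is $\Theta(1+N_\ell(R,\varepsilon))$, with constants independent of $\ell$.**

**Corollary 3.** *The algorithm attains all the following rates, up to constant factors and the additive term $O(1+|\log(R/r_0)|)$.*

| Class | Oracle calls |
|---|---|
| $\ell=L_0+L_1t^p$, $0\le p<1$ | $\sqrt{L_0R^2/\varepsilon}+(L_1R^{2-p}/\varepsilon^{1-p})^{2/(4-p)}$ |
| $\ell=L_0+L_1t$ | $\sqrt{L_0R^2/\varepsilon}+L_1R$ |
| $\ell=L_0+L_1t^p$, $p>1$ | $\sqrt{L_0R^2/\varepsilon}+L_0^{2-2/p}L_1^{2/p}R^2$ |
| $\ell=(e+t)\ln^p(e+t)$, $0<p<1$, $\varepsilon$ fixed | $R^{2/(2-p)}$ as $R\to\infty$ |
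| $\lVert\nabla^2f\rVert\le H_0+H_1F$ | $\sqrt{H_0R^2/\varepsilon}+(H_1R^2)^{3/5}$ |
| $\nabla f$ is $\alpha$-Hölder with constant $L$ | $(LR^{1+\alpha}/\varepsilon)^{2/(1+3\alpha)}$ |
| $f$ is $L$-Lipschitz | $L^2R^2/\varepsilon^2$ |

*The first four rates are minimax optimal, the second when $\varepsilon\le L_0R^2$. Constants may depend on $p$.*

In the second row the lower bound is due to [15], and the new point is that it is attained without parameters. The last two rows are the classical optimal rates.

### 1.3 Ideas used from elsewhere

Balancing gradient steps against mirror steps goes back to Nemirovski [12] and is explicit in linear coupling [1]. The margin comes from Nesterov's analysis of normalized subgradient methods [14, §3.2]. Our weights follow the Prod rule [6], with scale-dependent averaging as in [3, 9]. Counting successful and unsuccessful steps is a technique from probabilistic line-search analysis [5].

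The lower bound uses the idea of [15] of conjugating a strongly convex function on a weighted simplex. We add a regularizer and a choice of weights that work for general $\ell$. Random rotations and a radial outer piece are standard devices [8, 20], as are zero-chain arguments [7].

## 2. The algorithm

Put $\gamma=1/100$. A run keeps its best point $x$, a step length $s$, and one auxiliary point $z_j$ for each scale $r_j=2^jr_0$.

**Run$(K,J)$.** Set $x=x_0$ and $s=r_0$. For integers $|j|\le J$, set $z_j=x_0$ and $w_j=1$. Repeat the following steps $K$ times, stopping early if all weights vanish.

1. Set $\pi_j=w_j/\sum_iw_i$ and
$$y=\frac{(4/s)\,x+\sum_j(\pi_j/r_j)\,z_j}{4/s+\sum_j\pi_j/r_j}.$$
2. Query $f(y)$ and $g\in\partial f(y)$. If $g=0$, return $y$. Otherwise set
$$\Gamma=\max\Big\{\|g\|,\ \frac4{\gamma s}\langle g,x-y\rangle\Big\},\qquad h=g/\Gamma.$$
3. Query $f(y-sh)$, and let $x^+$ be the best of $x$, $y$ and $y-sh$. If $f(x^+)\le f(x)-\gamma s\Gamma/4$, the iteration is a *success* and $s^+=2s$. Otherwise it is a *failure* and $s^+=s/2$.
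4. For each $j$, set
$$a_j=\min\Big\{1,\frac{\langle h,y-z_j\rangle}{r_j}\Big\},\quad z_j^+=z_j-\gamma r_j(1-a_j)h,\quad w_j^+=w_j\max\Big\{0,1+\frac{a_j}{\sqrt K}\Big\}.$$

Superscript $+$ denotes the value at the next iteration. The full algorithm queries $f(x_0)$, executes Run$(K,\lfloor\gamma K\rfloor)$ for $K=1,2,4,\dots$, and keeps the best point seen.

## 3. Proof of Theorem 1

**Proposition 4.** *There is an absolute constant $C_0$ with the following property. Let $|j|\le J\le\gamma K$, $r=r_j$ and $\rho=64r/\gamma$. If*

$$K\ge C_0\big(1+R^2/\rho^2+T_f(\rho)\big),$$

*then Run$(K,J)$ finds an $\varepsilon$-solution.*

Fix such a $j$. We may assume that $g$ never vanishes. Taking $C_0$ large, we may also assume $K\ge16$ and $R^2/r^2\le\gamma K$. For each iteration define

$$m=\frac4s\langle h,x-y\rangle,\qquad \nu=\frac{\langle h,y-x^*\rangle}r\ge0.$$

Steps 1 and 2 give

$$\|h\|\le1,\qquad \sum_i\pi_ia_i\le\sum_i\pi_i\frac{\langle h,y-z_i\rangle}{r_i}=m\le\gamma.\tag2$$

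Call an iteration *regular* if $m\ge-1$ and $\nu\le1$.

### 3.1 Most iterations are regular

**Lemma 5.** *The weight $w_j$ stays positive. The number $I$ of irregular iterations satisfies*

$$I\le12\gamma K+\frac{R^2}{\gamma r^2}+2\sqrt K\ln K.$$

*Proof.* Write $a=a_j$, $E=\|z_j-x^*\|^2/r^2$ and $\eta=K^{-1/2}$. If $a<1$, then $\langle h,z_j-x^*\rangle/r=\nu-a$. If $a=1$, then $z_j$ does not move. In both cases

$$E^+\le E-2\gamma(1-a)(\nu-a)+\gamma^2(1-a)^2.\tag3$$

Since $\nu\ge0$ and $a\le1$, this gives $E^+-E\le\gamma(1-a^2)\le\gamma$. Hence $E\le2\gamma K$ throughout. It follows that $a\ge-\sqrt{2\gamma K}$, so $\eta a\ge-1/2$ and $w_j$ stays positive.

Sum (3) over all iterations and use $(1-a)^2\le2+2a^2$:

$$\sum\big[(1-a)\nu+(1-\gamma)a^2\big]\le\sum a+\gamma K+\frac{R^2}{2\gamma r^2}.\tag4$$

We bound $\sum a$ using the total weight $W=\sum_iw_i$. In at most $2J$ iterations some positive weight becomes zero, and in those $W^+\le e^\eta W$. In all other iterations, (2) gives $W^+\le e^{\eta m}W$. Let $B$ be the number of iterations with $m<-1$. At the end of the run,

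$$\ln W\le\ln(2J+1)+\eta(\gamma K-B+4J).$$

On the other hand, $\ln(1+t)\ge t-t^2$ for $t\ge-1/2$, so $\ln W\ge\ln w_j\ge\eta\sum a-\eta^2\sum a^2$. Substituting the resulting bound on $\sum a$ into (4), and using $2J+1\le K$, gives

$$B+\sum\big[(1-a)\nu+(1-\gamma-\eta)a^2\big]\le2\gamma K+4J+\frac{R^2}{2\gamma r^2}+\sqrt K\ln K.$$

Every summand is nonnegative. A summand with $\nu>1$ is at least $1-a+a^2/2\ge1/2$. So the left side is at least $I/2$. Finally use $J\le\gamma K$. ∎

### 3.2 What a regular iteration achieves

**Lemma 6.** *In a regular iteration:*

*(i) a success satisfies $F(x)\ge(1+16s/\rho)F(x^+)$;*

*(ii) a failure satisfies $v(y,g)\le\rho$ and $s>\sigma(y,g)$;*

*(iii) if $v(y,g)>\rho$, the iteration is a success and $\|x-y\|>16s$.*

*Proof.* Regularity gives $\langle g,y-x^*\rangle\le r\Gamma$.

(i) We have $F(x^+)\le F(y)\le r\Gamma$. Therefore $F(x)-F(x^+)\ge\gamma s\Gamma/4\ge16sF(x^+)/\rho$.

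(ii) If $\Gamma>\|g\|$, then $f(y)\le f(x)-\langle g,x-y\rangle=f(x)-\gamma s\Gamma/4$, which is a success. So a failure has $\Gamma=\|g\|$, and thus $v\le r\le\rho$. Convexity and $m\ge-1$ give $f(x)\ge f(y)-s\|g\|/4$. Consequently

$$f(y-sh)>f(x)-\gamma s\|g\|/4\ge f(y)-s\|g\|/2,$$

which means $s>\sigma$.

(iii) The iteration is a success by (ii). Also $\rho\|g\|<r\Gamma$, so $\Gamma>64\|g\|/\gamma$. By the definition of $\Gamma$, this forces $\langle g,x-y\rangle>16s\|g\|$. ∎

### 3.3 Proof of Proposition 4

Suppose the gap stays above $\varepsilon$. Write $T=T_f(\rho)$. For iteration $k$, let $\kappa_k=\kappa_\rho(F(x^+))$. This sequence is nondecreasing. By (1), each $\kappa_k$ is either zero or lies in $[1/(2\rho),T/\rho]$.

Split the run into a first phase, where $\kappa_k=0$, and a second phase, where $\kappa_k>0$. Let their lengths be $n_1,n_2$, and let them contain $I_1,I_2$ irregular iterations.

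**First phase.** Since $F(y)\ge F(x^+)$ and $\kappa_k=0$, every iteration has $v(y,g)>\rho$.

An update that leaves $w_i$ positive has $a_i>-\sqrt K$, so it moves $z_i$ by at most $Kr_i$. Thus every $z_i$ of positive weight lies within $D=2^JK^2r_0$ of $x_0$. Put

$$\xi=\max\{\|x-x_0\|,D\}/s.$$

Then $\|y-x_0\|\le\xi s$ and $\|x^+-x_0\|\le(\xi+1)s$. So every iteration satisfies $\xi^++2\le2(\xi+2)$.

In a regular iteration, Lemma 6(iii) gives $\xi>8$ and $s^+=2s$. Hence

$$\xi^++2\le(\xi+5)/2\le2^{-1/2}(\xi+2).$$

The quantity $\xi+2$ starts below $2^{J+1}K^2$ and is always at least $2$. Therefore $(n_1-I_1)/2-I_1\le J+2\log_2K$, that is,

$$n_1\le3I_1+2J+4\log_2K.\tag5$$

**Second phase.** Suppose it is nonempty, so that $T\ge1/2$. Let $\theta_k$ be the largest element of $r_02^{\mathbb Z}$ not exceeding $1/\kappa_k$. The sequence $\theta_k$ is nonincreasing and lies in $[\rho/(2T),2\rho]$.

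Call iteration $k$ *outward* if it is a success with $s\ge\theta_k$ or a failure with $s\le\theta_k$. Since $s\in r_02^{\mathbb Z}$, the update of $s$ increases $|\log_2(s/\theta_k)|$ by one in an outward iteration and decreases it by one otherwise.

By Lemma 6(ii), a regular failure has $s>\sigma(y,g)\ge1/\kappa_k\ge\theta_k$. So every regular outward iteration is a success with $s\ge1/(2\kappa_k)$.

Consider the regular outward iterations with $F(x^+)\in[2^i\varepsilon,2^{i+1}\varepsilon)$. If there are any, then $\tau_i:=\rho\kappa_\rho(2^i\varepsilon)\ge\rho\kappa_k\ge1/2$. By Lemma 6(i), each of them divides the gap by at least

$$1+8/\tau_i\ge2^{1/(2\tau_i)}.$$

There are therefore at most $1+2\tau_i\le4\tau_i$ of them. Summing over $i$, the phase contains at most $4T+I_2$ outward iterations.

At the start of the phase, $|\log_2(s/r_0)|\le n_1$. Also $|\log_2(2\rho/r_0)|\le J+14$. So the initial value of $|\log_2(s/\theta_k)|$ is at most $n_1+J+14+\log_2(4T)$. Changes of $\theta_k$ add at most $\log_2(4T)$ in total. The quantity stays nonnegative and $\log_2(4T)\le4T$, so

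$$n_2\le n_1+J+14+2I_2+16T.\tag6$$

This also holds when the phase is empty.

**Conclusion.** Inequalities (5) and (6) give $K=n_1+n_2\le6I+5J+8\log_2K+14+16T$. By Lemma 5,

$$K\le0.77K+\frac{6R^2}{\gamma r^2}+16T+12\sqrt K\ln K+8\log_2K+14.$$

This is false when $C_0$ is a sufficiently large absolute constant. ∎

### 3.4 Completing the proof of Theorem 1

Take any $\rho>0$. Replace it by $\min\{\rho,R\}$, then round it down to the form $64r_j/\gamma$ with $j\in\mathbb Z$. This multiplies $1+R^2/\rho^2+T_f(\rho)$ by at most a constant. Moreover,

$$|j|\le|\log_2(R/r_0)|+\log_2(R/\rho)+14.\tag7$$

So Proposition 4 applies to Run$(K,\lfloor\gamma K\rfloor)$ once

$$K\ge C\big(1+|\log_2(R/r_0)|+R^2/\rho^2+T_f(\rho)\big).$$

All runs up to length $K$ use at most $4K+1$ calls in total. ∎

## 4. Proof of Theorem 2(a)

By Theorem 1, it suffices to prove the following lemma.

**Lemma 7.** *If $\ell$ is unimodal and $f$ is convex and $\ell$-smooth, then $T_f(\rho)\le2T_\ell(4\rho)$.*

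*Proof.* Assume $T_\ell(4\rho)<\infty$. For finite $b\in[\varepsilon/\rho,G(4\rho)]$, Cauchy–Schwarz gives

$$\ln^2\frac{b\rho}\varepsilon\le q(b)\int_{\varepsilon/\rho}^b\frac{\ell(t)}{t^2}dt\le T_\ell(4\rho).$$

So $G(4\rho)$ is finite, and $U=\max\{0,\ln(\rho G(4\rho)/\varepsilon)\}$ satisfies $U^2\le T_\ell(4\rho)$.

*Step lengths.* Let $g=\nabla f(y)\ne0$ and $s_0=\|g\|/\ell(\|g\|)$. We have

$$\nabla f(y-sn)=\big(\mathrm{Id}-s\bar H/\|g\|\big)g,$$

where $\bar H\succeq0$ is the mean Hessian on the segment from $y$ to $y-sn$. Suppose $s\le s_0$ and the Hessian norm is at most $2\ell(\|g\|)$ on this segment. Then the gradient norm is at most $\|g\|$ on it, so the Hessian norm is in fact at most $\ell(\|g\|)$. By continuity, this bound holds up to $s=s_0$. Taylor's formula now gives $\sigma\ge s_0$, that is,

$$1/\sigma(y,g)\le\mu(\|g\|).\tag8$$

*Gradients at small margin.* Along a unit-speed ray from $x^*$, the function $q(\|\nabla f\|)$ starts at zero and is $1$-Lipschitz. The inverse $G$ of $q$ is convex with $G(0)=0$. Hence, if $v(y,g)\le\rho$,

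$$F(y)+\rho\|g\|\le F(x^*+2\rho n)\le\int_0^{2\rho}G(u)\,du\le\rho G(2\rho).$$

The first inequality is the subgradient inequality at $y$.

Put $t_i=2^i\varepsilon/\rho$. By (1) and the last display, every pair $(y,g)$ counted in $\kappa_\rho(2^i\varepsilon)$ satisfies

$$t_i\le\|g\|\le G(2\rho)-t_i.$$

In particular $2t_i\le G(2\rho)$, so at most $2U$ indices $i$ contribute to $T_f(\rho)$.

*Summation.* If $\|g\|\le t_*$, then $\mu(\|g\|)\le\mu(t_i)\le2\int_{t_i}^{2t_i}\ell(t)t^{-2}dt$. If $\|g\|>t_*$, then

$$2\rho=\int_{G(2\rho)}^{G(4\rho)}\frac{dt}{t\mu(t)}\le\frac U{\mu(\|g\|)},$$

so $\rho\mu(\|g\|)\le U/2$. Using (8) and summing over $i$,

$$T_f(\rho)\le2\rho\int_{\varepsilon/\rho}^{G(2\rho)}\frac{\ell(t)}{t^2}dt+U^2\le2T_\ell(4\rho).\qquad∎$$

## 5. Proof of Theorem 2(b)

Take $x_0=0$. Put

$$M=N_\ell(R,\varepsilon),\qquad N=\lfloor10^{-7}M\rfloor,\qquad\rho=R\sqrt{2/M}.$$

Here $M$ is finite because $T_\ell$ vanishes near zero, and we may assume $N\ge1$. The definition of $M$ gives $T_\ell(\rho)\ge M/2\ge128N$.

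We construct a function whose $N$ coordinates can only be discovered one at a time. Its minimizer has norm $O(\rho\sqrt N)$.

### 5.1 Gradient levels

For $\beta\in\{0,1/(3N)\}$, let $Q$ be the $N\times N$ matrix with entries

$$Q_{mi}=2^{i-m}\mathbf 1_{i\le m}+\beta.$$

**Lemma 8.** *There exist such a $\beta$ and numbers $g_1>\dots>g_N\ge\varepsilon/\rho$ with $q(g_1)\le2\rho$ that have the following property. If $u\ge0$, $\sum_iu_i/g_i=1$ and $w=Qu$, then*

$$\frac{w_m}{\ell(w_m)}\le s_j:=\rho\Big(\frac{g_{j-1}}{g_j}-1\Big)\qquad\text{for }2\le j\le m\le N.\tag9$$

*Proof.* Split the integral defining $T_\ell(\rho)$ at $t_*$. One of the two parts contributes at least $64N$.

*Case 1: the part below $t_*$ does.* Put $b=\min\{t_*,G(\rho)\}$ and $\beta=0$. Define

$$g_N=\varepsilon/\rho,\qquad g_{j-1}=g_j\Big(1+\frac1{\rho\mu(g_j)}\Big).$$

While $g_j<b$, the interval $[g_j,\min\{g_{j-1},b\}]$ contributes at most $1$ to $\rho\int\mu(t)\,dt/t$. So $N-1$ steps cannot reach $b$, and $g_1<b$.

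Since $1/\mu(g_j)\le q(g_j)\le\rho$, we have $g_{j-1}\le2g_j$. Therefore

$$w_m\le\max_{i\le m}2^{i-m}g_i\le g_m\le g_j.$$

The function $t/\ell(t)$ is nondecreasing below $t_*$, and $s_j=g_j/\ell(g_j)$. This proves (9).

*Case 2: the part above $t_*$ does.* Put $a=\max\{t_*,\varepsilon/\rho\}$ and $U=8\sqrt N$. Then $\rho\int_a^{G(\rho)}\mu(t)\,dt/t\ge U^2$.

We claim that $q(ae^U)\le2\rho$. Otherwise $G(2\rho)<ae^U$, and

$$\rho=\int_{G(\rho)}^{G(2\rho)}\frac{dt}{t\mu(t)}<\frac U{\mu(G(\rho))}.$$

This would give $\rho\int_a^{G(\rho)}\mu(t)\,dt/t\le\rho\mu(G(\rho))U<U^2$, a contradiction.

For $t\ge ae^{U/4}$, it follows that

$$2\rho\ge\int_a^{ae^{U/4}}\frac{du}{u\mu(u)}\ge\frac U{4\mu(t)},\qquad\text{so}\qquad\frac t{\ell(t)}\le\frac{8\rho}U.$$

Take $\beta=1/(3N)$ and $g_j=ae^{U/2}(1+8/U)^{N-j}$. Then $g_1\le ae^U$ and $s_j=8\rho/U$. Since $e^{U/4}=e^{2\sqrt N}\ge3N$,

$$w_m\ge\beta\sum_iu_i\ge\beta g_N\ge ae^{U/4}.$$

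This proves (9). ∎

### 5.2 The chain

Put $\delta=\min\{\rho,s_2,\dots,s_N\}$, and let $\mathbf 1$ be the all-ones vector.

**Lemma 9.** *There is a convex, $g_1$-Lipschitz, $C^\infty$ function $\phi:\mathbb R^N\to[0,\infty)$ such that:*

*(i) $\phi(21\rho\mathbf 1)=0$, and $\phi(x)>\varepsilon$ whenever $|x_N|<\delta/2$;*

*(ii) for each $k$, on the set $\{x:|x_i|<\delta/2\text{ for all }i\ge k\}$, $\phi$ does not depend on $x_{k+1},\dots,x_N$;*

*(iii) $\|\nabla^2\phi\|\le10\,\ell(2\|\nabla\phi\|)$.*

*Proof.* Let $\psi(t)=\int_0^tq$ and $P=\{u\ge0:\sum_iu_i/g_i\le1\}$. With $w=Qu$, define

$$\omega(u)=\sum_{m=1}^N\psi(w_m)+\psi(w_N),\qquad\phi_0(x)=\max_{u\in P}\{\langle u,20\rho\mathbf 1-x\rangle-\omega(u)\}.$$

We prove versions of the three properties for $\phi_0$ and then mollify.

*Smoothness.* When $\beta=0$, we have $u_m=w_m-w_{m-1}/2$ with $w_0=0$, so $\|Qu\|\ge\frac23\|u\|$ for all $u\in\mathbb R^N$. The matrix $\beta\mathbf 1\mathbf 1^\top$ has norm at most $1/3$. So $\|Qu\|\ge\|u\|/3$ for both values of $\beta$. Each row of $Q$ has norm at most $2$, and $\psi''=1/\ell$. Hence, on $P$,

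$$\nabla^2\omega(u)\succeq\frac{\mathrm{Id}}{9\,\ell(2\|u\|)}.$$

Thus the maximizer $u(x)$ is unique, and $\nabla\phi_0(x)=-u(x)$ has norm at most $g_1$. Adding the optimality conditions at $x$ and $x'$ gives

$$\|u(x)-u(x')\|\le9\,\ell\big(2\max\{\|u(x)\|,\|u(x')\|\}\big)\,\|x-x'\|.\tag{10}$$

*Values.* Because $\psi(w_N)$ is counted twice,

$$\partial_j\omega(u)=\sum_{i\ge0}2^{-i}q(w_{\min\{j+i,N\}})+\beta\Big(\sum_mq(w_m)+q(w_N)\Big).\tag{11}$$

On $P$ we have $w_m\le2g_1$, so $q(w_m)\le4\rho$ by concavity of $q$. Hence $0\le\partial_j\omega\le12\rho$.

Taking $u=0$ shows $\phi_0\ge0$. Also $\phi_0=0$ wherever $x\ge20\rho\mathbf 1$. If $|x_N|\le\delta$, taking $u=g_Ne_N$ gives $\phi_0(x)\ge7\rho g_N\ge7\varepsilon$.

*Chain property.* Suppose $|x_{j-1}|,|x_j|\le\delta$, and let $u=u(x)$. We show that $u_j=0$.

The partial derivatives of the maximized function are $c_i=20\rho-x_i-\partial_i\omega(u)$. Since $c_{j-1}\ge7\rho>0$, optimality forces $\sum_iu_i/g_i=1$. So (9) applies.

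The form of $Q$ gives $w_{m-1}\le2w_m$. For $m\ge j$ we get

$$q(w_{m-1})-q(w_m)\le q(2w_m)-q(w_m)\le w_m/\ell(w_m)\le s_j.$$

By (11),

$$\partial_{j-1}\omega-\partial_j\omega=\sum_{m=j}^N2^{j-m}\big[q(w_{m-1})-q(w_m)\big]\le2s_j.$$

Thus $c_j\le c_{j-1}+2s_j+2\delta\le c_{j-1}+4s_j$.

If $u_j>0$, the direction $g_{j-1}e_{j-1}-g_je_j$ is feasible, so $g_{j-1}c_{j-1}\le g_jc_j$. Then

$$1+\frac{s_j}\rho=\frac{g_{j-1}}{g_j}\le\frac{c_j}{c_{j-1}}\le1+\frac{4s_j}{7\rho},$$

a contradiction. Hence $\partial_j\phi_0(x)=-u_j=0$.

*Mollification.* Let $\phi$ be the convolution of $\phi_0$ with a smooth probability density supported in a centered ball of radius $\delta'\le\delta/2$. Properties (i) and (ii) follow from the above. By (10), $\nabla\phi_0$ is globally Lipschitz. The function $\ell$ is positive and uniformly continuous on $[0,2g_1]$. So (10) also gives (iii) once $\delta'$ is small enough. ∎

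### 5.3 Embedding in high dimension

Put $R_0=21\rho\sqrt N$. For a $d\times N$ matrix $V$ with orthonormal columns $V_i$, let $\phi_V(x)=\phi(V^\top x)$. It has a minimizer of norm $R_0$.

We first make distant queries uninformative. Let $\chi$ be a smooth convex function with $\chi(t)=\max\{t,0\}$ for $|t|\ge g_1$. For a large $Z\ge2R_0$, put

$$S(x)=2g_1(\|x\|-2Z),\qquad\Phi_V=\phi_V+Z\,\chi\big((S-\phi_V)/Z\big).$$

Since $0\le\phi_V(x)\le g_1(\|x\|+R_0)$, we have:

- $\Phi_V\ge\phi_V$ everywhere;
- $\Phi_V=\phi_V$ for $\|x\|\le Z$;
- $\Phi_V=S>\varepsilon$ for $\|x\|\ge6Z$.

These three facts also hold if some columns of $V$ are replaced by zero.

For $\|x\|\ge Z$, write $\theta=\chi'\in[0,1]$. Then

$$\nabla\Phi_V=(1-\theta)\nabla\phi_V+\theta\nabla S,$$

$$\nabla^2\Phi_V=(1-\theta)\nabla^2\phi_V+\theta\nabla^2S+\frac{\chi''}Z(\nabla S-\nabla\phi_V)(\nabla S-\nabla\phi_V)^\top.$$

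So $\Phi_V$ is convex and $C^\infty$. Choose $Z$, independently of $d$ and $V$, so that the last two terms have total norm at most $\ell(0)$.

Convexity gives $\langle\nabla\phi_V(x),x\rangle\ge-R_0\|\nabla\phi_V(x)\|$. Hence, for $\|x\|\ge Z$, the angle between $\nabla\phi_V$ and $\nabla S$ is at most $120^\circ$. Therefore

$$\|\nabla\Phi_V\|\ge\tfrac12\big((1-\theta)\|\nabla\phi_V\|+2\theta g_1\big)\ge\tfrac12\|\nabla\phi_V\|.$$

By Lemma 9(iii), $\|\nabla^2\Phi_V\|\le11\,\ell(4\|\nabla\Phi_V\|)$ everywhere.

It follows that $f(x)=176\,\Phi_V(x/44)$ is $\ell$-smooth. Its minimum is $0$, attained at a point of norm $924\rho\sqrt N\le R$. Queries to $f$ and to $\Phi_V$ are equivalent, so it suffices to show that $N$ queries do not find a point with $\Phi_V\le\varepsilon$.

### 5.4 Randomized algorithms

Draw $V$ uniformly at random, and condition on the algorithm's random seed. Let $V^{(k)}$ be $V$ with the columns after the $k$-th replaced by zero. Simulate the algorithm, answering its $k$-th query $x^k$ using $\Phi_{V^{(k)}}$.

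Then $x^k$ depends only on $V_1,\dots,V_{k-1}$. Given these columns, each $V_i$ with $i\ge k$ is uniform on the unit sphere of a subspace of dimension at least $d-N$. By Chebyshev's inequality and a union bound,

$$\Pr\big[\exists\,k\le i\le N:\ \|x^k\|\le6Z,\ |\langle V_i,x^k\rangle|\ge\delta/2\big]\le\frac{144N^2Z^2}{\delta^2(d-N)}.$$

This is at most $0.01$ for large $d$.

Outside this event, $\Phi_{V^{(k)}}=\Phi_V$ near $x^k$ for every $k\le N$. Indeed, either $\|x^k\|>6Z$ and both functions equal $S$, or Lemma 9(ii) applies. So the simulation coincides with the real run on $\Phi_V$. In both cases $\Phi_V(x^k)>\varepsilon$, using Lemma 9(i) in the second. Averaging over $V$ gives one fixed function on which the algorithm fails with probability at least $0.99$. ∎

## 6. Proof of Corollary 3

For any nondecreasing $T\ge0$ and any $M>0$,

$$\min\{M,T(R/\sqrt M)\}\le\inf_{\rho>0}\{R^2/\rho^2+T(\rho)\}\le M+T(R/\sqrt M).\tag{12}$$

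We estimate $T$ for each class. The upper bounds then follow from (12) with $M$ a constant multiple of the stated rate. The lower bounds follow by taking $M$ to be a constant multiple of each of its terms.

For $\ell=L_0+L_1t^p$, put $A=L_0\rho^2/\varepsilon$. Since $\ell\ge L_0$ and $G(\rho)\ge L_0\rho$, we always have $T_\ell(\rho)\ge A-1$.

**Case $p<1$.** Put $B=L_1\rho^{2-p}/\varepsilon^{1-p}$. Direct integration, using $G(\rho)^{1-p}\ge(1-p)L_1\rho$, gives

$$\frac B{1-p}-\frac1{(1-p)^2}\le T_\ell(\rho)\le A+\frac B{1-p}.$$

**Case $p=1$.** Put $b=L_1\rho$. Then $\rho G(\rho)/\varepsilon=A(e^b-1)/b$ lies between $Ae^{b/2}$ and $Ae^b$. Using $\ln A\le\sqrt A$,

$$b(b/2+\ln A)\le T_\ell(\rho)\le(\sqrt A+b)^2=\rho^2\big(\sqrt{L_0/\varepsilon}+L_1\big)^2.$$

If $\varepsilon\le L_0R^2$, $M=L_1R$ and $\rho=R/\sqrt M$, the left side is at least $M/2-\sqrt M\ln M$.

**Case $p>1$.** Put $\rho_*=L_0^{1/p-1}L_1^{-1/p}$. Then $q(\infty)=c_p\rho_*$, where $c_p=\int_0^\infty(1+t^p)^{-1}dt$. So $T_\ell(\rho)=\infty$ for $\rho\ge c_p\rho_*$. For $\rho\le\rho_*/2$ we have $G(\rho)\le(L_0/L_1)^{1/p}$, which gives $T_\ell(\rho)\le2A$.

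**Case $\ell=(e+t)\ln^p(e+t)$.** This $\ell$ is convex, and $\ln(e+G(\rho))=(1+(1-p)\rho)^{1/(1-p)}$. For fixed $\varepsilon$ and $\rho\to\infty$,

$$T_\ell(\rho)\asymp\rho^2+\rho\ln^{1+p}G(\rho)\asymp\rho^{2/(1-p)}.$$

The remaining rows use Theorem 1 directly. The subgradient inequality gives

$$v(y,g)\le\rho\quad\Longrightarrow\quad F(y)\le F(x^*+\rho n).\tag{13}$$

**$(H_0,H_1)$-smooth functions.** On the segment from $y$ to $y-\sigma n$, the Hessian norm is at most $H_0+H_1F(y)$. The inequality defining $\sigma$ is tight at its end. Taylor's formula therefore gives $\sigma\ge\|g\|/(H_0+H_1F(y))$. By (1), $\kappa_\rho(t)\le\rho(H_0/t+H_1)$.

Put $A=H_0\rho^2/\varepsilon$ and $b=\sqrt{H_1}\,\rho$. Comparison with the equation $u''=H_0+H_1u$ along a ray from $x^*$ gives

$$F(x^*+\rho n)\le H_0(\cosh b-1)/H_1\le\varepsilon Ae^b/2.$$

By (13), only $O(b+A^{1/3})$ terms of $T_f(\rho)$ are nonzero. Thus $T_f(\rho)=O(A+b^3+b^2A^{1/3})=O(A+b^3)$.

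**Hölder gradients, $0<\alpha\le1$.** Here $\sigma\ge(\|g\|/(2L))^{1/\alpha}$. By (1), $T_f(\rho)\le2(2L\rho^{1+\alpha}/\varepsilon)^{1/\alpha}$.

**Lipschitz functions.** By (13), $T_f(\rho)=0$ for $\rho<\varepsilon/L$. ∎

## 7. Cost and limitations

The results concern oracle complexity. The constants are large and have not been optimized, and no claim is made about practical performance.

Run$(K,J)$ stores $O(J+1)$ vectors, so the algorithm as stated uses $O(Kd)$ arithmetic per iteration. Proposition 4 allows two cheaper variants:

- With $J=\min\{\lfloor\gamma K\rfloor,\lceil\log_2^2K\rceil\}$, the cost is $O(d\log^2K)$. By (7), the additive term becomes $O\big(2^{\sqrt{2|\log_2(R/r_0)|}}\big)$.
- If $R$ is known, take $J=0$ and let $r_0$ be a sufficiently large constant times $R/\sqrt K$ in each run. The cost is then $O(d)$, and the logarithm disappears.

The method uses exact function values and subgradients on an unconstrained Euclidean problem, and it gives no stopping certificate. Theorem 1 needs no regularity assumption, but Theorem 2 needs $\ell$ to be unimodal. I do not determine the exact complexity when $\ell(t)/t$ oscillates.

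## References

1. Z. Allen-Zhu, L. Orecchia. Linear coupling: an ultimate unification of gradient and mirror descent. ITCS, 2017.
2. E. Borodich, D. Kovalev. Nesterov finds GRAAL: optimal and adaptive gradient method for convex optimization. arXiv, July 2025.
3. S. Bubeck, N. Devanur, Z. Huang, R. Niazadeh. Online auctions and multi-scale online learning. EC, 2017.
4. Y. Carmon, O. Hinder. Making SGD parameter-free. arXiv:2205.02160.
5. C. Cartis, K. Scheinberg. Global convergence rate analysis of unconstrained optimization methods based on probabilistic models. Math. Program., 2018.
6. N. Cesa-Bianchi, Y. Mansour, G. Stoltz. Improved second-order bounds for prediction with expert advice. Mach. Learn., 2007.
7. Y. Carmon, J. Duchi, O. Hinder, A. Sidford. Lower bounds for finding stationary points I. Math. Program., 2020.
8. J. Diakonikolas, C. Guzmán. Lower bounds for parallel and randomized convex optimization. COLT, 2019.
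9. T. van Erven, W. Koolen. MetaGrad: multiple learning rates in online learning. NeurIPS, 2016.
10. H. Li, J. Qian, Y. Tian, A. Rakhlin, A. Jadbabaie. Convex and non-convex optimization under generalized smoothness. NeurIPS, 2023.
11. A. Lobanov. A few accelerated algorithms for convex optimization under $(H_0,H_1)$-smoothness. arXiv:2608.04884.
12. A. Nemirovski. Orth-method for smooth convex optimization. Izv. AN SSSR, Tekhn. Kibernetika, 1982.
13. Yu. Nesterov. Universal gradient methods for convex optimization problems. Math. Program., 2015.
14. Yu. Nesterov. *Lectures on Convex Optimization*. Springer, 2018.
15. M. Rudomanov, I. Fomin, A. Gasnikov, F. Stonyakin. Descending Everest, Part I: oracle complexity of convex optimization under $(L_0,L_1)$-smoothness. arXiv:2610.21461.
16. M. Rudomanov, I. Fomin, A. Gasnikov, F. Stonyakin. Descending Everest, Part IV: oracle complexity of convex stochastic optimization under $(L_0,L_1)$-smoothness. arXiv:2612.10111.
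17. A. Tyurin. Near-optimal convergence of accelerated gradient methods under generalized and $(L_0,L_1)$-smoothness. arXiv:2508.06884.
18. A. Tyurin, Q. Pham, V. Khrulkov, I. Oseledets. LongTails: automated research in optimization. arXiv:2611.13872, Table 13.
19. D. Vankov, A. Rodomanov, A. Nedich, L. Sankar, S. Stich. Optimizing $(L_0,L_1)$-smooth functions by gradient methods. arXiv:2410.10800.
20. B. Woodworth, N. Srebro. Tight complexity bounds for optimizing composite objectives. NeurIPS, 2016.
21. J. Zhang, T. He, S. Sra, A. Jadbabaie. Why gradient clipping accelerates training: a theoretical justification for adaptivity. ICLR, 2020.
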